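\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\id{\operatorname{id}}
\def\Int{\operatorname{Int}}
\def\R{\mathbb R}
\def\CC{\mathcal C}
\def\KK{\mathcal K}

\begin{document}

\title{Continuous fences of rigid wild compacta in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\geqslant 3$ and each uncountable compact set $X\subset\R^{n-1}$
we embed $X\times[0,1]$ in $\R^n$ so that all the slices $X\times\{t\}$
are pairwise ambiently incomparable. The slices fail to be locally
hyperplanar on the largest possible set, and on this set they are rigid:
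a local homeomorphism of $\R^n$ carrying a piece of a slice into a slice
fixes all such points of the piece. For a perfect compactum $X$ with
$\dim X\leqslant n-3$, a Cantor set of nowhere hyperplanar slices with
the same rigidity exists if and only if $\R^n$ contains uncountably many
disjoint copies of $X$. These results strengthen and extend the theorem
of O.~Frolkina on wild Cantor fences.
\end{abstract}

\section{Introduction and Statements of Main Results}

A compactum may have many different positions in $\R^n$, $n\geqslant3$.
R.B.~Sher distinguished uncountably many Antoine's necklaces in $\R^3$
\cite{Sher68}, and A.C.~Shilepsky found rigid ones \cite{Shilepsky}.
D.G.~Wright obtained uncountably many inequivalent rigid embeddings in
$\R^n$ of the Cantor set and of more general compacta \cite{Wright}.
See \cite{DV} for an account of wild embeddings.

It is harder to realize many positions by \emph{disjoint} sets.
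R.H.~Bing proved that a family of disjoint wild closed surfaces in $\R^3$
is countable (see \cite[Thm.~3.6.1]{BC}). On the other hand,
J.R.~Stallings found a continuum of disjoint wild disks \cite{Stallings},
and Sher made them pairwise inequivalent \cite{Sher-note}.

The strongest result of this kind known to us is due to O.~Frolkina
\cite[Thm.~1.1]{F}. Let $\CC\subset I=[0,1]$ be the middle-thirds Cantor
set. She showed that if $X\subset\R^{n-1}$ is a non-empty perfect
compactum, then $X\times\CC$ has an embedding in $\R^n$ whose slices are
pairwise ambiently incomparable and are not locally hyperplanar.
(Her papers \cite{F-BL}, \cite{F-CW} treat the opposite problem of
disjoint \emph{equivalent} copies.) Each slice in her construction is
locally hyperplanar off a Cantor set. The embedding extends to
$X\times I$, but the added slices are locally hyperplanar everywhere.

We make \emph{all} slices of $X\times I$ incomparable, enlarge their wild
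sets as far as possible, and make incomparability hold in every
neighborhood of every wild point. We also weaken the assumptions on $X$.

Given compacta $W\subset X$ and $T$ and an embedding
$\mathbb A:X\times T\to\R^n$, write $X_t=\mathbb A(X\times\{t\})$ and
$W_t=\mathbb A(W\times\{t\})$.

\begin{definition}
The embedding $\mathbb A$ is \emph{rigid along $W$} if for all
$t,t'\in T$ and each open $U\subset\R^n$, every embedding $h:U\to\R^n$
with $h(U\cap X_t)\subset X_{t'}$ is the identity on $U\cap W_t$.
\end{definition}

In particular, if $t\ne t'$ and $U$ meets $W_t$, there is no such $h$.

For a compact subset $X$ of a manifold $M$, let $W(X)$ consist of those
points of the frontier of $X$ in $M$ all of whose neighborhoods in $X$
are uncountable. For perfect $X$ this is the whole frontier. For
uncountable $X\subset M=\R^{n-1}$ it is non-empty, since it contains a
condensation point of $X$ of maximal norm.

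\begin{theorem}\label{main}
Let $n\geqslant3$, let $X\subset\R^{n-1}$ be an uncountable compactum,
and put $W=W(X)$. Arbitrarily close to the inclusion there is an
embedding $\mathbb A:X\times I\to\R^n$ whose slices $X_t$, $t\in I$, are
pairwise ambiently incomparable. Moreover:

(i) $\mathbb A$ is rigid along $W$;

(ii) for every $t$, the set of points at which $X_t$ is not locally
hyperplanar is exactly $W_t$;

(iii) if $X$ is homeomorphic to a polyhedron, every $X_t$ is wild.

More generally, let $2\leqslant k\leqslant n-1$ and let $M$ be a
$k$-manifold without boundary, with $M\times\R^{n-k}$ embedded in $\R^n$.
The same conclusions hold, with $I^{n-k}$ in place of $I$, for each
compact $X\subset M$ with $W(X)\neq\emptyset$.
\end{theorem}

If $X$ is perfect and nowhere dense, then $W=X$. For example, $\R^3$
contains an annulus whose level circles are wild at every point, and no
two distinct points of the annulus have equivalent germs of level
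circles. Taking a closed orientable surface for $M$, we get the same for
every finite graph without isolated vertices, planar or not.

In codimension at least three, and for the parameter space $\CC$, the
evident necessary condition on $X$ is sufficient.

\begin{theorem}\label{codim3}
Let $n\geqslant3$ and let $X$ be a non-empty perfect compactum with
$\dim X\leqslant n-3$. The following are equivalent:

(a) $\R^n$ contains uncountably many pairwise disjoint copies of $X$;

(b) there is an embedding $X\times\CC\to\R^n$ which is rigid along $X$
and whose slices are not locally hyperplanar at any point.
\end{theorem}

\begin{remark}
1) The set $W$ in Theorem~\ref{main} cannot be enlarged. Consider any
embedding of $X\times I^{n-k}$ and an interior value of $t$. Near an
interior point of $X$ the embedding is a chart of $\R^n$, by invariance
of domain. Countable compacta are tame \cite[Thm.~I.4.2]{Keldysh}, so
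homeomorphisms between them extend to $\R^n$
(Statement~\ref{tame}(c)). Hence at each point of $X_t\setminus W_t$ the
slice is locally hyperplanar and rigidity fails. For countable $X$ all
slices are equivalent. So a compactum $X\subset\R^{n-1}$ admits a family
of incomparable slices if and only if it is uncountable.

2) If $d=\dim X\geqslant2$ and $n=2d+1$, then condition (a) of
Theorem~\ref{codim3} always holds, because $\dim(X\times\CC)=d$. This
includes the $d$-skeleton of the $(2d+2)$-simplex, which does not embed
in $\R^{n-1}$.

3) We do not settle the case of compacta of dimension $n-2$ or $n-1$
which lie in no manifold $M$ as above, such as the Menger curve for $n=3$.
\end{remark}

We derive both theorems from two further results. Put
$\KK=\CC\times\CC$ and regard it as a subset of
$\R^2\subset\R^{n-1}=\R^{n-1}\times\{0\}\subset\R^n$.

\begin{definition}
Let $Z\subset\R^n$ be compact. An embedding $\kappa:\KK\to Z$ is
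\emph{accessible} if it extends to an embedding $\psi$ of an open
neighborhood of $\KK$ in $\R^n$ into $\R^n$ such that
$\psi(\KK\times[-\eta,0))\cap Z=\emptyset$ for some $\eta>0$.
\end{definition}

\begin{theorem}\label{reembed}
Let $Z\subset\R^n$ be compact, $n\geqslant3$, and let
$\kappa_1,\kappa_2,\ldots:\KK\to Z$ be accessible embeddings with
pairwise disjoint images. Arbitrarily close to the inclusion there is an
embedding $G:Z\to\R^n$ with the following properties.

(a) Each point of $Z$ outside the closure of $\bigcup_r\kappa_r(\KK)$
has an open neighborhood $U\subset\R^n$ such that $G|_{U\cap Z}$ extends
to an embedding $U\to\R^n$.

(b) Let $P=\kappa_r(C'\times\{s\})$, where $s\in\CC$ and $C'\subset\CC$
is non-empty and clopen. Let $h$ embed an open neighborhood of $G(P)$ in
$\R^n$. Then the Cantor set $hG(P)$ is wild.

(c) If in (b) we have $hG(P)=G(L)$ for a tame Cantor set $L\subset Z$,
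then $h$ is the identity on $G(P)$.
\end{theorem}

\begin{theorem}\label{access}
(a) Let $X\subset M$ and $W$ be as in Theorem~\ref{main}, let
$O\subset M$ be an open set meeting $W$, and let $\tau:\CC\to I^{n-k}$ be
continuous. There is an embedding $\beta:\KK\to W\cap O$, with image
nowhere dense in $W$, such that $(c,s)\mapsto(\beta(c,s),\tau(s))$ is an
accessible embedding into $Z=X\times I^{n-k}$.

(b) If $n\geqslant4$ and $Z\subset\R^n$ is a compactum with
$\dim Z\leqslant n-2$, then every embedding $\KK\to Z$ with tame image is
accessible.
\end{theorem}

Several ingredients are borrowed. The coding of $\CC\times\CC$ by
alternating ramification and linking, followed by extension along
Antoine's feelers, is the scheme of \cite{F}; for ramification see also
\cite{Eaton}. We use Bing's doubles \cite{Bing52}, multiplied by circles
as in \cite{Blankinship}, \cite{DO}. Obtaining rigidity by marking all
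tori differently goes back to \cite{Shilepsky}, \cite{Wright}, and the
principle that a necklace inside a necklace is relatively open is in
\cite[Thm.~4.6]{Wright}. Unique roots in amalgams were studied in
\cite{Baumslag}. Our main additions are a marking by cables which can be
read from local fundamental groups in every dimension
(Statement~\ref{roots}), and a criterion for extending $G|_L$ to $\R^n$
which survives infinitely many nested modifications
(Statements~\ref{feelers} and~\ref{extension}).

\section{Preliminaries}

Compacta are metrizable. For a manifold $N$, its interior and boundary
are $\Int N$ and $\partial N$. We use elementary piecewise linear (PL)
topology, including collars and the disc theorem, as in \cite{RS}.

\begin{definition}
A zero-dimensional compactum in $\R^m$ is \emph{tame} if a homeomorphism
of $\R^m$ takes it into a line. A topological copy of a polyhedron is
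\emph{tame} if a homeomorphism of $\R^m$ takes it onto a polyhedron.
\emph{Wild} means not tame.

Following \cite{F}, a set $Y\subset\R^n$ is \emph{locally hyperplanar} at
$y\in Y$ if some embedding $U\to\R^n$ of an open neighborhood of $y$
takes $U\cap Y$ into a hyperplane. Two sets are \emph{ambiently
incomparable} if no homeomorphism of $\R^n$ takes either into the other.

A closed set $Y\subset\R^n$ is \emph{1-LCC} if every neighborhood $U$ of
every $y\in Y$ contains a neighborhood $U'$ of $y$ such that loops in
$U'\setminus Y$ contract in $U\setminus Y$.
\end{definition}

\begin{statement}\label{tame}
Let $K\subset\R^m$ be a Cantor set, $m\geqslant2$.

(a) $K$ is tame iff for each $\delta>0$ it is covered by the interiors of
finitely many disjoint $m$-cells of diameter less than $\delta$.

(b) If $K$ lies in a hyperplane, it is tame.

(c) Every homeomorphism between tame zero-dimensional compacta extends to
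a homeomorphism of $\R^m$.

(d) If $m\geqslant3$, $K$ is tame and $U$ is open, then a loop in
$U\setminus K$ which contracts in $U$ contracts in $U\setminus K$.
\end{statement}

For (a) and (b) see \cite[Thm.~I.4.2]{Keldysh} and
\cite[Thms.~1, 3]{Osborne}. Part (c) is Klee's trick: put the two sets on
different coordinate axes and shear each onto the graph of the
homeomorphism. For (d), put $K$ on a line and push a singular disk
radially out of small disjoint round balls covering $K$.

By (a), tameness and wildness of $K$ are preserved by embeddings of open
neighborhoods of $K$. By (a) and (b), a Cantor set which is locally
hyperplanar at each point is tame.

\begin{statement}\label{flat}
If an $(n-1)$-sphere $\Sigma\subset\R^n$, $n\geqslant3$, is 1-LCC, then
the closure of the bounded component of $\R^n\setminus\Sigma$ is an
$n$-cell with boundary $\Sigma$.
\end{statement}

Indeed, $\Sigma$ is locally flat, by \cite{Bing61} for $n=3$, by
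\cite{Quinn}, \cite[\S9.3]{FQ} for $n=4$, and by \cite{Chernavskii},
\cite{Daverman73} for $n\geqslant5$. So Brown's theorem \cite{Brown}
applies.

The next two statements are needed only for Theorems~\ref{codim3}
and~\ref{access}(b).

\begin{statement}\label{shtanko}
Let $n\geqslant5$ and let $X$ be a compactum with $\dim X\leqslant n-3$.
If $\R^n$ contains uncountably many disjoint copies of $X$, then it
contains a copy $Z$ of $X\times\CC$ in which every Cantor set is tame.
\end{statement}

\begin{proof}
By van Douwen's theorem \cite{vanDouwen}, a separable complete metric
space containing uncountably many disjoint copies of $X$ contains
$X\times\CC$. By Shtan'ko's theorem \cite{Shtanko}, a compactum of
codimension at least three in $\R^n$ can be re-embedded with 1-LCC image.
Let $Z$ be such a copy of $X\times\CC$. It separates no connected open
set, so loops can be moved off $Z$ by small homotopies. Hence Cantor
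subsets of $Z$ are 1-LCC, and such Cantor sets are tame \cite{McMillan}.
\end{proof}

\begin{statement}[Bing--Kister \cite{BK}]\label{BK}
Let $Y\subset\R^n$ be a compact $1$-dimensional polyhedron,
$n\geqslant4$, and let $\delta>0$. Each PL embedding of $Y$ sufficiently
close to the inclusion extends to a homeomorphism of $\R^n$ which moves
points less than $\delta$ and is the identity outside the
$\delta$-neighborhood of $Y$.
\end{statement}

Finally, the homeomorphisms of $\R^n$ which are the identity outside a
given bounded open set form a completely metrizable space in the uniform
topology. We will apply Baire's theorem to it.

\section{Reduction of Theorems~\ref{main} and~\ref{codim3} to
Theorems~\ref{reembed} and~\ref{access}}

In Theorem~\ref{codim3} only (a)$\Rightarrow$(b) needs proof. If
$n\leqslant4$, then $2\dim X+1\leqslant n-1$, so $X$ embeds in $\R^{n-1}$
with $W(X)=X$, and Theorem~\ref{main} suffices. We therefore consider two
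cases together.

\emph{Case 1} (Theorem~\ref{main}): $T=I^{n-k}$, $W=W(X)$ and
$Z=X\times T\subset\R^n$.

\emph{Case 2} (Theorem~\ref{codim3}, $n\geqslant5$): $T=\CC$, $W=X$, and
$Z=X\times T$ is placed in $\R^n$ by Statement~\ref{shtanko}.

In both cases each Cantor set in a slice $X\times\{t\}$ is tame. In
Case~1 this holds because $M\times\{t\}$ is locally hyperplanar.

Fix a continuous \emph{surjection} $\tau:\CC\to T$ and a base
$O_1,O_2,\ldots$ of non-empty open subsets of $W$. Choose successively
embeddings $\beta_r:\KK\to O_r$, with pairwise disjoint images nowhere
dense in $W$, such that
\[
\kappa_r(c,s)=(\beta_r(c,s),\tau(s))
\]
is accessible. This is possible because $O_r$ minus the previous images
is non-empty and open in $W$. In Case~1 apply Theorem~\ref{access}(a) to
this set. In Case~2 take any nowhere dense Cantor set in it and apply
Theorem~\ref{access}(b).

Let $\mathbb A=G$ be given by Theorem~\ref{reembed}. For each $t\in T$,
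every open set meeting $W_t$ contains a set $G(P)\subset W_t$, where
$P=\kappa_r(\CC\times\{s\})$ and $\tau(s)=t$.

Suppose that $h:U\to\R^n$ is an embedding with
$h(U\cap X_t)\subset X_{t'}$. For each such $G(P)\subset U$, the Cantor
set $L=G^{-1}hG(P)$ lies in $X\times\{t'\}$, so it is tame. By
Theorem~\ref{reembed}(c), $h$ is the identity on $G(P)$. These sets have
dense union in $U\cap W_t$. Thus $\mathbb A$ is rigid along $W$, and the
slices are pairwise ambiently incomparable.

By Theorem~\ref{reembed}(b) and Statement~\ref{tame}(b), $X_t$ is not
locally hyperplanar at any point of $W_t$. At its other points it is
locally hyperplanar by Theorem~\ref{reembed}(a), because all
$\kappa_r(\KK)$ lie in the closed set $W\times T$.

Finally, suppose that a homeomorphism $h$ of $\R^n$ takes $X_t$ onto a
polyhedron, and let $\tau(s)=t$. Finitely many simplices of dimension less
than $n$ cover $hG\kappa_1(\CC\times\{s\})$. One of them contains
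$hG\kappa_1(C'\times\{s\})$ for a non-empty clopen $C'\subset\CC$. This
set is then tame, contrary to Theorem~\ref{reembed}(b). \qed

\section{Proof of Theorem~\ref{reembed}}

We first build a model re-embedding, supported in a box, which makes
$\KK$ wild, and determine on which compact sets it agrees with an ambient
homeomorphism. The map $G$ will be an infinite composition of such models.

\subsection{On tubes and Bing doubles}

Let $V=B^2\times S^1$. A \emph{tube} is a PL copy $N\subset\R^n$ of
$V\times(S^1)^{n-3}$. A \emph{meridian} of $N$ is a PL simple closed curve
in $\partial N$ generating the kernel of $\pi_1(\partial N)\to\pi_1(N)$.
We use three \emph{patterns} of solid tori in $\Int V$.

1) \emph{Ramification}: $V_0$ and $V_1$ are the products with $S^1$ of two
disjoint disks in $\Int B^2$.

2) The \emph{$q$-cable}: $V_0$ is a thin regular neighborhood of a simple
closed curve which lies on a torus parallel to $\partial V$ and runs $q$
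times longitudinally and once meridionally.

3) The \emph{Bing double} \cite{Bing52}: $V_0$ and $V_1$ are the two
clasped links of the standard closed two-link chain going once around
$V$. Here $V\setminus\Int(V_0\cup V_1)$ is the exterior of the Borromean
rings.

Each pattern comes with \emph{test disks} of the form
$B^2\times\{\text{point}\}$. In 1) and 2) there is one, and it meets the
pattern in meridian disks. In 3) there are two disjoint ones, $D_0$ and
$D_1$, where $D_i$ meets $V_i$ in two meridian disks and misses $V_{1-i}$.
They cut $V$ into two balls, each containing one clasp.

To \emph{insert} a pattern in a tube $N$, choose a PL homeomorphism
$e:V\times(S^1)^{n-3}\to N$ and take the tubes
$N_i=e(V_i\times(S^1)^{n-3})$. The test disks of $N$ are the disks
$e(D\times\{y\})$, where $D$ is a test disk and $y$ is fixed. Note that
\begin{itemize}
\item[$(*)$] each component of the complement of the test disks in
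$N\setminus\bigcup\Int N_i$ meets every $\partial N_i$.
\end{itemize}
Indeed, this complement is connected except for the Bing double with
$n=3$, when it has one component around each clasp.

\begin{statement}\label{shrink}
For each tube $N$ and $\delta>0$, and all sufficiently large $m$, one can
insert Bing doubles $m$ times in succession so that the resulting $2^m$
tubes have diameter less than $\delta$.
\end{statement}

\begin{proof}
For $n=3$ this is Bing's shrinking lemma \cite{Bing52}. In general,
identify $N$ with $B^2\times S_1\times\dots\times S_{n-2}$, where the
$S_i$ are circles. Apply the lemma in $B^2\times S_1$ and multiply by the
other circles. We get tubes $V'\times S_2\times\dots\times S_{n-2}$ with
$V'$ small. Write $V'\cong B^2\times S'$ and apply the lemma in the new
$B^2\times S_2$, multiplying by $S',S_3,\ldots,S_{n-2}$. Now the
projections to $S_2$ are also small. Continue with $S_3,\ldots,S_{n-2}$.
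By uniform continuity the final tubes are small. Further doublings keep
them small, so the number of doublings can be equalized and increased.
\end{proof}

\subsection{Notation: marked systems, threads and necklaces}

Put
\[
Q=[-\tfrac13,\tfrac43]^2\times[-\tfrac13,\tfrac13]^{n-2},\qquad
Q^{\pm}=\{x\in Q:\ \pm x_n\geqslant0\}.
\]
Join $Q^+$ to a tube in $\Int Q^-$ by a $1$-handle inside $\Int Q$. The
union is a tube $N_\emptyset\subset Q$ which meets $\partial Q$ exactly in
the $(n-1)$-ball $\delta_\emptyset=Q^+\cap\partial Q$.

Fix an infinite set of primes greater than $n$. Starting from
$N_\emptyset$, perform the following for $i=1,2,\ldots$. Insert a
ramification in every current tube. Then insert a $q$-cable in every
resulting tube, each time with a new prime $q$ from our set. Then insert
Bing doubles $m_i\geqslant1$ times in all tubes, making all diameters less
than $1/i$. By the disc theorem, the very first insertion can be chosen
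so that its test disk misses $\delta_\emptyset$. We call the result a
\emph{marked system}.

Its tubes $N_w$ are indexed by the nodes $w$ of a tree of finite words.
A \emph{ramification node} or a \emph{Bing node} $w$ has children $w0$ and
$w1$. A \emph{cable node} $w$ has one child $w0$ and carries a prime
$p_w$, its \emph{mark}. The type of $w$ depends only on its length $|w|$,
which we call its level.

For a binary word $u$, let $\Delta_u$ be the corresponding segment of
length $3^{-|u|}$ in the construction of $\CC$. Let $b(w)$ and $r(w)$ be
the subwords of $w$ formed by the digits chosen at Bing nodes and at
ramification nodes respectively, and put
$R_w=\Delta_{b(w)}\times\Delta_{r(w)}$. For $z\in\KK$, the nodes with
$z\in R_w$ form an infinite branch, and their tubes intersect in one
point $a(z)$. This defines an embedding $a:\KK\to\Int Q$.

\begin{definition}
A \emph{selection} with root $w$ is a subtree $\sigma$ starting at $w$
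which contains all children of each of its Bing and cable nodes, and
exactly one child of each of its ramification nodes. Its infinite
branches give a Cantor set $K_\sigma\subset\KK$, called a \emph{thread}.
The set $A_\sigma=a(K_\sigma)$ is a \emph{necklace}.
\end{definition}

For $v\in\sigma$, let $\sigma_v$ consist of $v$ and its descendants in
$\sigma$. The threads $K_{\sigma_v}$ form a base of clopen sets of
$K_\sigma$. We need two observations.
\begin{itemize}
\item[(S1)] If $C'\subset\CC$ is clopen and $s\in\CC$, then
$C'\times\{s\}$ is a finite union of threads.
\item[(S2)] A thread contained in $K_\sigma$ contains $K_{\sigma_v}$ for
some $v\in\sigma$.
\end{itemize}
For (S1), follow the digits of $s$ at ramification nodes. For (S2), if
$K_{\sigma'}\subset K_\sigma$ and $v\in\sigma'$ has large level, then
$\sigma'_v\subset\sigma_v$. Nested selections with the same root are equal.

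\subsection{Reading the marks from fundamental groups}

A group has \emph{unique $p$-th roots} if $x^p=y^p$ implies $x=y$.
A subgroup $H$ is \emph{$p$-isolated} if $x^p\in H$ implies $x\in H$.
For group actions on trees see \cite{Serre}.

\begin{lemma}\label{tree}
Let $p$ be a prime and let a group act on a tree without inversions.
Suppose that vertex stabilizers have unique $p$-th roots, and that each
edge stabilizer is free abelian of rank less than $p-1$ and $p$-isolated
in the stabilizers of both endpoints. Then the group has unique $p$-th
roots.
\end{lemma}

\begin{proof}
Let $x^p=y^p=z$. If $z$ fixes a vertex, then each of $x,y$ fixes a vertex.
By isolation, an edge fixed by $z$ with an endpoint fixed by $x$ is fixed
by $x$. So $x$ and $z$ have the same fixed subtree, and so do $y$ and $z$.
Thus $x,y$ lie in one vertex stabilizer, and $x=y$.

Otherwise $x$ and $y$ act by the same translation on the axis of $z$.
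Hence $d=x^{-1}y$ lies in the pointwise stabilizer $H$ of the axis, a free
abelian group of rank less than $p-1$. Let $\alpha$ be the automorphism
$u\mapsto x^{-1}ux$ of $H$. In additive notation, $(xd)^p=x^p$ says that
$(1+\alpha+\dots+\alpha^{p-1})d=0$. The polynomial $1+t+\dots+t^{p-1}$ is
irreducible over $\mathbb Q$, so it is coprime to the characteristic
polynomial of $\alpha$, which has smaller degree. Therefore $d$ is trivial.
\end{proof}

\begin{statement}\label{roots}
Let $\sigma$ be a selection with root $w$ and put
$\pi=\pi_1(N_w\setminus A_\sigma)$.

(a) For $v\in\sigma$, the groups $\pi_1(\partial N_v)$ and
$\pi_1(N_v\setminus A_\sigma)$ inject into $\pi$.

(b) For a prime $p>n$, uniqueness of $p$-th roots fails in $\pi$ if and
only if $p$ is the mark of a node of $\sigma$.

(c) The necklace $A_\sigma$ is wild.
\end{statement}

\begin{proof}
The tori $\partial N_v$, $v\in\sigma$, cut $N_w\setminus A_\sigma$ into a
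locally finite tree of pieces $Y\times(S^1)^{n-3}$. Here $Y$ is
$S^1\times S^1\times I$, the Borromean exterior, or the exterior of a
$q$-cable in $V$. In all three cases the boundary tori are
$\pi_1$-injective. By van Kampen's theorem, $\pi$ is the fundamental group
of a tree of groups with injective edge groups $\mathbb Z^{n-1}$. This
gives (a), and the groups of the pieces also inject into $\pi$.

We claim that $\pi_1(Y)$ has unique $p$-th roots and $p$-isolated
peripheral subgroups, unless $Y$ is a $q$-cable exterior with $q=p$.
For $S^1\times S^1\times I$ this is clear.

The complement of the Borromean rings is hyperbolic of finite volume
\cite[Ch.~3]{Thurston}. Its group is torsion-free, centralizers of
non-trivial elements are abelian, and each peripheral subgroup is the
centralizer of any of its non-trivial elements. The claim follows, since
a root of an element centralizes it.

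The $q$-cable exterior is Seifert fibered over an annulus with one cone
point of order $q$. The fiber generates an infinite cyclic central
subgroup with quotient $\langle x\mid x^q\rangle*\langle y\rangle$. The
peripheral subgroups are the preimages of the free factors
$\langle y\rangle$ and $\langle xy\rangle$. For $p\neq q$ the quotient has
unique $p$-th roots by Lemma~\ref{tree}, and these factors are
$p$-isolated. Both properties pass to the central extension by
$\mathbb Z$. This proves the claim.

Multiplication by $\mathbb Z^{n-3}$ preserves both properties, and
$n-1<p-1$. So if $p$ is not a mark in $\sigma$, Lemma~\ref{tree} applies
to the action of $\pi$ on its Bass--Serre tree. If $p=q$ is a mark, lift
$x,y$ to $\tilde x,\tilde y$ in the group of the corresponding piece. As
$\tilde x^q$ is central there, $\tilde x$ and
$\tilde y\tilde x\tilde y^{-1}$ are distinct elements with equal $q$-th
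powers. This proves (b).

For $v\in\sigma\setminus\{w\}$, a meridian of $N_v$ contracts in
$\Int N_w$, but by (a) not in $N_w\setminus A_\sigma$. Now (c) follows
from Statement~\ref{tame}(d).
\end{proof}

\begin{statement}\label{rigid}
Let $A_\sigma$ and $A_{\sigma'}$ be necklaces of two marked systems which
either coincide or have no common mark. Let $h:U\to U'$ be a homeomorphism
of open subsets of $\R^n$ with
$h(U\cap A_\sigma)=U'\cap A_{\sigma'}\neq\emptyset$. Then the systems
coincide and $h$ is the identity on $U\cap A_\sigma$.
\end{statement}

\begin{proof}
Denote the tubes of the second system by $N'$. Let $x\in U\cap A_\sigma$.
Choose $u\in\sigma$ with $x\in N_u\subset U$. Choose $v'\in\sigma'$, of
arbitrarily large level, with $h(x)\in N'_{v'}\subset h(N_u)$. Then choose
a cable node $v\in\sigma_u$ with $x\in N_v$ and $h(N_v)\subset N'_{v'}$.
The composition
\[
\pi_1(N_v\setminus A_\sigma)\xrightarrow{h_*}
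\pi_1(N'_{v'}\setminus A_{\sigma'})\xrightarrow{h^{-1}_*}
\pi_1(N_u\setminus A_\sigma)
\]
is injective by Statement~\ref{roots}(a), so the first map is injective.
By Statement~\ref{roots}(b), $p_v$ is a mark in $\sigma'_{v'}$. Marks are
never repeated, so the systems coincide and $v\in\sigma'_{v'}$. Hence both
$x$ and $h(x)$ lie in the arbitrarily small tube $N'_{v'}$.
\end{proof}

\subsection{Feelers}

Fix a marked system and put $\Omega=\R^n\setminus\Int Q^-$.

\begin{statement}\label{feelers}
There is an embedding $g:\Omega\to\R^n$, equal to the identity outside
$\Int Q$ and to $a$ on $\KK$, with the following property. If a compact
set $E\subset Q^+$ contains no thread, then $g|_E$ extends to a
homeomorphism of $\R^n$ which is the identity outside $\Int Q$.
\end{statement}

\begin{proof}
\underline{Step 1. The embedding $g$.}
Let $Y_w$ be $N_w$ minus the interiors of the tubes of its children.
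Suppose that a PL $(n-1)$-ball $\delta_w\subset\partial N_w$ missing the
test disks of $N_w$ is given, as it is for $w=\emptyset$. Consider the
component of the complement of these disks in $Y_w$ which contains
$\delta_w$. By $(*)$, for each child $v$ we can choose in this component a
small PL $(n-1)$-ball $\delta_v\subset\partial N_v$ missing the test disks
of $N_v$. Join collars on these balls by $1$-handles. We obtain a PL
$n$-ball $\Phi_w\subset Y_w$ which \emph{misses all test disks of $N_w$}
and meets $\partial Y_w$ exactly in $\delta_w$ and the balls $\delta_v$.
Continue inductively.

Using the maximum norm, define the \emph{cap} of $w$ and its \emph{roof} by
\begin{align*}
H_w&=\{x:\ x_n\geqslant0,\ \dist(x,R_w)\leqslant3^{-|w|-1}\},\\
\Gamma_w&=\{x\in H_w:\ \dist(x,R_w)=3^{-|w|-1}\}.
\end{align*}
Thus $H_\emptyset=Q^+$ and $\Gamma_\emptyset=\delta_\emptyset$. Caps of one
level are disjoint, and the caps close down on $\KK$. The closure $H'_w$ of
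$H_w$ minus the caps of its children is a PL $n$-ball. The roofs of $w$
and of its children are disjoint $(n-1)$-balls in $\partial H'_w$.

By the disc theorem, a PL homeomorphism $\Gamma_w\to\delta_w$ extends to a
PL homeomorphism $H'_w\to\Phi_w$ taking $\Gamma_v$ onto $\delta_v$ for each
child $v$. Starting with the identity outside $\Int Q$, this defines $g$
on $\Omega\setminus\KK$. Put $g=a$ on $\KK$. The map is injective, and it
is continuous because $g(H_w)\subset N_w$. Being proper, it is a closed
embedding.

\underline{Step 2. Pruning.}
Given $E$, let $S=\{w: H_w\cap E\neq\emptyset\}$. Let $S^+$ consist of the
empty word and all children of nodes of $S$. Both sets are closed under
taking parents, and $S\subset S^+$. The caps $H_w$,
$w\in S^+\setminus S$, are disjoint. On each of them replace $g$ by a PL
homeomorphism $H_w\to\Phi_w$ agreeing with $g$ on $\Gamma_w$. We obtain a
closed embedding $g'$ which equals $g$ on $E$ and outside $\Int Q$. Its
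image is
\[
\Omega'=(\R^n\setminus\Int Q)\cup\bigcup_{w\in S^+}\Phi_w\cup a(E\cap\KK).
\]
By invariance of domain, $\Omega'$ is the closure of the unbounded
complementary domain of the sphere $\Sigma=g'(\partial Q^-)$. It suffices
to prove that $\Sigma$ is 1-LCC. For then, by Statement~\ref{flat}, $g'$
extends over $Q^-$ by coning to a homeomorphism of $\R^n$.

\underline{Step 3. All meridians contract.}
Any two meridians of $N_w$ missing $\delta_w$ are freely homotopic in
$\partial N_w\setminus\delta_w$, up to orientation. For $n\geqslant4$,
removing $\delta_w$ does not change the fundamental group. For $n=3$,
homologous non-separating simple closed curves on a once-punctured torus
are isotopic. Call $w$ \emph{free} if these meridians contract in
$N_w\setminus\Omega'$.

If $w\notin S^+$, then $N_w\cap\Omega'\subset\delta_w$, so $w$ is free.
For any $w$ we have $Y_w\cap\Omega'\subset\Phi_w$. Hence the part of a
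test disk lying in $Y_w$ is a disk with holes which misses
$\Omega'\cup\Phi_w$. Its outer boundary is a meridian of $N_w$, and its
other boundary curves are meridians of children. It follows that a
ramification or cable node is free if all its children are free, and
that a Bing node is free if \emph{at least one} child is free.

Consequently a node which is not free is the root of a selection $\sigma$
with no free nodes. Then $\sigma\subset S^+$. Every node of $\sigma$ has a
child in $\sigma$, so $\sigma\subset S$. As $E$ is closed,
$K_\sigma\subset E$, contrary to the hypothesis. Thus all nodes are free.

\underline{Step 4. The sphere $\Sigma$ is 1-LCC.}
Away from $a(E\cap\KK)$, the set $\Omega'$ is locally a PL
$n$-submanifold of $\R^n$, so $\Sigma$ is locally flat there. Loops on the
unbounded side cause no difficulty at any point, since $\Omega'$ is a
manifold with boundary $\Sigma$. The tubes $N_w$, $w\in S$, give
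neighborhood bases at the points of $a(E\cap\KK)$. So it is enough to show,
for $w\in S$, that a loop $\gamma$ in $\Int N_w\setminus\Omega'$ which
contracts in $N_w$ also contracts in $N_w\setminus\Omega'$.

Choose $l>|w|$ so large that $\gamma$ misses all $N_v$ with $v\in S^+$ and
$|v|=l$. Let $\Lambda$ be the set of those $v$ which descend from $w$. Let
$\Theta$ be the union of $\Phi_w$ and all $\Phi_u$, where $u\in S^+$
descends from $w$ and $|u|<l$. This is a PL $n$-ball meeting
$\partial N_w$ in $\delta_w$. Therefore
$\pi_1(N_w\setminus\Theta)\to\pi_1(N_w)$ is an isomorphism, and $\gamma$
contracts in $N_w\setminus\Theta$. The set
\[
Y=N_w\setminus\Bigl(\Theta\cup\bigcup_{v\in\Lambda}\Int N_v\Bigr)
\]
contains $\gamma$ and misses $\Omega'$. We get $N_w\setminus\Theta$ from
$Y$ by attaching the sets $N_v\setminus\delta_v$, $v\in\Lambda$, along
$\partial N_v\setminus\delta_v$. Each map
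$\pi_1(\partial N_v\setminus\delta_v)\to\pi_1(N_v\setminus\delta_v)$ is
onto, with kernel normally generated by a meridian. By van Kampen's
theorem, $\gamma$ is homotopic in $Y$ to a product of conjugates of such
meridians and their inverses. They contract in $N_w\setminus\Omega'$ by
Step~3.
\end{proof}

\subsection{Construction of $G$}

For $m\geqslant1$ consider the $4^m$ maps $\lambda(x)=3^{-m}x+c$ which take
$I^2$ onto the squares $\Delta_u\times\Delta_{u'}$, $|u|=|u'|=m$. The sets
$\lambda(Q)$ are disjoint, and $\lambda(Q)\cap\KK=\lambda(\KK)$.

\begin{statement}\label{boxes}
Let $\kappa:\KK\to Z$ be accessible, let $L_1,L_2,\ldots$ be tame Cantor
sets, and let $\delta>0$. For some $m$ there are $4^m$ embeddings
$\psi_\lambda:Q\to\R^n$, with disjoint images of diameter less than
$\delta$, such that
\[
\psi_\lambda|_\KK=\kappa\lambda|_\KK,\qquad
\psi_\lambda(Q^-)\cap Z=\psi_\lambda(\KK),\qquad
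\psi_\lambda(\partial Q)\cap\bigcup_i L_i=\emptyset .
\]
\end{statement}

\begin{proof}
Take $\psi$ and $\eta$ from the definition of accessibility. Decreasing
$\eta$, assume that $\psi$ is defined on $N\times[-\eta,\eta]$ for a
compact neighborhood $N$ of $\KK$ in $\R^{n-1}$. For $u\in N$ put
\[
\mu(u)=\max\bigl(\{0\}\cup\{y\in[0,\eta]:\ \psi(u,-y)\in Z\}\bigr).
\]
By compactness, $\mu(u)\to0$ as $\dist(u,\KK)\to0$. Choose a continuous
function $\omega$ with $\omega(0)=0$ and $\omega(\dist(u,\KK))>\mu(u)$ for
$u\in N\setminus\KK$. Put
\[
\psi'(u,y)=\psi\bigl(u,\,y-\omega(\dist(u,\KK))\bigr).
\]
On a small neighborhood of $\KK$ this is an embedding extending $\kappa$,
and it takes no point of $\{y\leqslant0\}\setminus\KK$ into $Z$. For large
$m$ the maps $\psi'\lambda$ satisfy all requirements except perhaps the
last one.

The compact set $Y=\bigcup_\lambda\psi'\lambda(\partial Q)$ is nowhere
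dense. Choose a bounded open $O\supset Y$ whose closure misses
$\kappa(\KK)$. Among the homeomorphisms $f$ which are the identity outside
$O$, those with $f(Y)\cap L_i=\emptyset$ form an open set. It is also
dense. Indeed, cover $L_i$ by the interiors of small disjoint cells.
Inside each cell meeting $f(Y)$, compress its part of $L_i$ into a ball
missing $f(Y)$, and compose $f$ with the inverse of this compression. By
Baire's theorem, some $f$ arbitrarily close to the identity works for all
$i$. Put $\psi_\lambda=f\psi'\lambda$. The other requirements persist,
because $f$ fixes $\kappa(\KK)$ and the compact sets
$\psi'\lambda(Q^-)\cap\overline O$ miss $Z$.
\end{proof}

Take a sequence of marked systems, no two having a common mark. Let
$g^{(j)}$ be the embedding of Statement~\ref{feelers} for the $j$-th
system. We will choose embeddings $\psi_j:Q\to\R^n$, $j\geqslant1$, and
write $B_j=\psi_j(Q)$ and $B_j^-=\psi_j(Q^-)$. Let
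\[
g_j:\R^n\setminus\Int B_j^-\to\R^n
\]
be $\psi_jg^{(j)}\psi_j^{-1}$ in $B_j$ and the identity elsewhere. Put
$G_0=\id$ and $G_j=g_1\circ\dots\circ g_j$. We require:
\begin{itemize}
\item[(B1)] $B_j^-\cap Z=\psi_j(\KK)$, and $\partial B_j$ misses all
$\kappa_r(\KK)$;
\item[(B2)] $B_j\cap(\partial B_i\cup B_i^-)=\emptyset$ for $i<j$;
\item[(B3)] $\diam B_j\to0$ and $\diam G_{j-1}(B_j)\to0$.
\end{itemize}
By (B2), for $i<j$ the box $B_j$ either misses $B_i$ or lies in
$\Int B_i\setminus B_i^-$. It follows that $G_j$ is a well-defined
embedding of $\R^n\setminus\bigcup_{i\leqslant j}\Int B_i^-$. This set
contains $Z$ and all later boxes.

Fix $\varepsilon>0$. The boxes are chosen in rounds $r=1,2,\ldots$.
Suppose that $B_1,\ldots,B_q$ were chosen before round $r$, using
$\kappa_1,\ldots,\kappa_{r-1}$. By (B1), $\kappa_r(\KK)$ misses the compact
set $\bigcup_{i\leqslant q}(\partial B_i\cup B_i^-)$. Apply
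Statement~\ref{boxes} to $\kappa_r$ and the sets $L_i=\kappa_i(\KK)$, which
are tame by accessibility. Take $\delta<\varepsilon/r$ so small that the
new boxes miss this compact set and their $G_q$-images have diameter less
than $1/r$. Add the new embeddings to the list. As the new boxes are
disjoint, $G_{j-1}=G_q$ on each new box $B_j$. Thus (B1)--(B3) hold.

\begin{lemma}\label{limit}
Let $J$ be a set of positive integers. For $j\in J$, let $f_j$ be an
embedding into $\R^n$ of either $\R^n$ or $\R^n\setminus\Int B_j^-$, equal
to the identity outside $\Int B_j$. Put $f_j=\id$ for $j\notin J$, and
$F_l=f_1\circ\dots\circ f_l$. Suppose that $\diam F_{j-1}(B_j)\to0$ as
$j\to\infty$ in $J$. Then, on the intersection of the domains of the
$f_j$, the maps $F_l$ converge to a continuous injection $F$ which moves
points at most $\sup_j\diam B_j$.
\end{lemma}

\begin{proof}
Let $B(x,l)$ be the box $B_j$ containing $x$ with the least index $j>l$,
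$j\in J$. If there is none, put $B(x,l)=\{x\}$. In the first case, the
boxes $B_i$ with $i\in J$ and $l<i<j$ miss $B_j$, so $F_l=F_{j-1}$ on
$B_j$. Also each $f_i$, $i\geqslant j$, keeps points of $B_j$ in $B_j$.
Hence in both cases
\[
F_{l'}(x)\in F_l(B(x,l))\quad\text{for all } l'\geqslant l .
\]
The diameters of these compact sets tend to zero uniformly in $x$. So
$F_l\to F$ uniformly and $F(x)\in F_l(B(x,l))$. Taking $l=0$ bounds the
displacement. If $x\ne y$, take $l$ such that no $B_j$ with $j>l$ contains
both points. Boxes are nested or disjoint, so $B(x,l)$ and $B(y,l)$ are
disjoint. Since $F_l$ is injective, $F(x)\neq F(y)$.
\end{proof}

Applying the lemma to all the $g_j$, we obtain an embedding
$G=\lim G_j|_Z$ which moves points at most $\varepsilon$.

\subsection{Verification of (a), (b) and (c)}

A \emph{thread in $Z$} is a set $P=\psi_j(K_\sigma)$, where $\sigma$ is a
selection of the $j$-th system. It is a tame Cantor set. By (B2) all later
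boxes miss $P$, so
\begin{equation}\label{theta}
G(P)=\theta_j(A_\sigma),\qquad\text{where }
\theta_j=G_{j-1}\psi_j:Q\to\R^n\text{ is an embedding.}
\end{equation}

\begin{statement}\label{extension}
If a compact set $L\subset Z$ contains no thread, then $G|_L$ extends to a
homeomorphism of $\R^n$.
\end{statement}

\begin{proof}
Put $J=\{j: B_j\cap L\ne\emptyset\}$ and
\[
L_j=L\cup\bigcup\{B_i:\ i\in J,\ i>j\}.
\]
The set $L_j$ is compact, since these boxes meet $L$ and their diameters
tend to zero. By (B1) and (B2), $L_j\cap B_j^-=L\cap\psi_j(\KK)$. So
$\psi_j^{-1}(L_j)$ is a compact subset of $Q^+$ containing no thread of
the $j$-th system. For $j\in J$, Statement~\ref{feelers} gives a
homeomorphism $f_j$ of $\R^n$ which is the identity outside $\Int B_j$ and
agrees with $g_j$ on $L_j$. For $j\notin J$ put $f_j=\id$. In this case
$B_j$ misses $L_j$, since a later box meeting $B_j$ lies in $B_j$ and so
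misses $L$.

Thus for every $j$ we have $f_j=g_j$ on $L_j$ and
$f_j(L_j)\subset L_{j-1}$. By induction, $F_j=G_j$ on $L_j$. In particular
$F_{j-1}(B_j)=G_{j-1}(B_j)$ for $j\in J$, and Lemma~\ref{limit} applies by
(B3). The limit $F:\R^n\to\R^n$ is a continuous injection equal to the
identity outside a bounded set. By invariance of domain it is a
homeomorphism onto $\R^n$, and $F=G$ on $L$.
\end{proof}

\emph{Property (a).}
Let $z\in Z$ lie outside the closure of $\bigcup_r\kappa_r(\KK)$. Every
box meets this union, so by (B3) some open neighborhood $U$ of $z$ misses
all $B_j$ with $j$ greater than some $l$. By (B1) we may shrink $U$ so
that it misses $B_1^-,\ldots,B_l^-$. Then $G_l|_U$ is the required
extension.

\emph{Property (b).}
By (S1), $\kappa_r(C'\times\{s\})$ is a finite union of threads in $Z$.
Cantor subsets of tame Cantor sets are tame. So it suffices to prove (b)
and (c) when $P$ is an arbitrary thread in $Z$. Then (b) follows from
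(\ref{theta}) and Statement~\ref{roots}(c), since embeddings of
neighborhoods preserve wildness.

\emph{Property (c).}
Let $P=\psi_j(K_\sigma)$, and let $hG(P)=G(L)$ with $L$ tame. The same
hypothesis holds for the threads $\psi_j(K_{\sigma_v})$, which form a base
of $P$. So it is enough to show that $h$ has a fixed point in $G(P)$: the
fixed points will then be dense.

The set $L$ is tame and $G(L)$ is wild. By Statement~\ref{extension}, $L$
contains a thread $P'=\psi_{j'}(K_{\sigma'})$. Now consider
$L'=G^{-1}h^{-1}G(P')$. It is a Cantor subset of $P$, hence tame, while
$G(L')=h^{-1}G(P')$ is wild by (b). So $L'$ also contains a thread. By
(S2), it contains a non-empty relatively open subset $P''$ of $P$.

Choose an open set $U_0$ in the domain of $h$ with
$U_0\cap G(P)=G(P'')$. Since $hG(P'')\subset G(P')\subset hG(P)$, we have
\[
h(U_0\cap G(P))=h(U_0)\cap G(P').
\]
We may assume that $U_0\subset\theta_j(\Int Q)$ and
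$h(U_0)\subset\theta_{j'}(\Int Q)$. By (\ref{theta}),
Statement~\ref{rigid} applies to $\theta_{j'}^{-1}h\theta_j$ on
$\theta_j^{-1}(U_0)$. Hence $j=j'$ and $h$ is the identity on $G(P'')$.
This completes the proof of Theorem~\ref{reembed}. \qed

\section{Proof of Theorem~\ref{access}}

The next lemma is a local counterpart of \cite[Thm.~1.4]{F} which does not
require $X$ to be perfect.

\begin{lemma}\label{rays}
Let $X$ be a compact subset of a $k$-manifold $M$, $k\geqslant2$, and let
an open set $O$ meet $W=W(X)$. There are an embedding
$\varphi:\R^{k-1}\times\R\to O$ and a Cantor set $\Lambda\subset\R^{k-1}$
such that $\varphi(\Lambda\times\{0\})$ is a nowhere dense subset of $W$
and $\varphi(\Lambda\times(-\infty,0))$ misses $X$.
\end{lemma}

\begin{proof}
Shrink $O$ to a chart about a point of $W$ and identify it with $\R^k$.
Then $X\cap O$ is an uncountable proper closed subset of $\R^k$. There is
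a point $o\in O\setminus X$ such that uncountably many rays from $o$ meet
$X$. Indeed, if a first choice of $o$ fails, some ray contains uncountably
many points of $X$. Any point of $O\setminus X$ off the line of that ray
will then do.

Let $\rho(u)\in(0,\infty]$ be the distance from $o$ to the first point of
$X$ in the direction $u\in S^{k-1}$. The function $\rho$ is lower
semicontinuous. So the first points form an uncountable Borel set, which
contains a Cantor set $K$. Its points are frontier points and condensation
points of $X$, so $K\subset W$. Replacing $K$ by a Cantor set nowhere
dense in it, we may assume that $K$ is nowhere dense in $W$.

Radial projection takes $K$ homeomorphically onto a Cantor set
$\Lambda\subset S^{k-1}$, on which $\rho$ is continuous. Identify the
complement in $S^{k-1}$ of a point outside $\Lambda$ with $\R^{k-1}$.
Extend $\rho|_\Lambda$ to a positive continuous function $\tilde\rho$ on
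$S^{k-1}$, and put $\varphi(u,y)=o+e^y\tilde\rho(u)u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{access}(a)]
Take $\varphi$ and $\Lambda$ from Lemma~\ref{rays} and a homeomorphism
$\beta_0:\KK\to\Lambda$. Put $\beta(z)=\varphi(\beta_0(z),0)$. Consider the
embedding
\[
\KK\to\R^{k-1}\times\R^{n-k}=\R^{n-1},\qquad
(c,s)\mapsto(\beta_0(c,s),\tau(s)).
\]
Its image is the graph of a continuous map on $\Lambda$. By Tietze's
theorem, a shear moves this graph into $\R^{k-1}\times\{0\}$, so it is
tame in $\R^{n-1}$. By Statement~\ref{tame}(c), the embedding extends to a
homeomorphism $(\xi_1,\xi_2):\R^{n-1}\to\R^{k-1}\times\R^{n-k}$. Define
\[
\psi(u,y)=\bigl(\varphi(\xi_1(u),y),\ \xi_2(u)\bigr)
\in M\times\R^{n-k}\subset\R^n .
\]
This embedding extends $(c,s)\mapsto(\beta(c,s),\tau(s))$. For $u\in\KK$
and $y<0$ its first coordinate is not in $X$, so $\psi(u,y)\notin Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{access}(b)]
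By Statement~\ref{tame}(c), the given embedding extends to a homeomorphism
$\psi_0$ of $\R^n$. Put $Z_0=\psi_0^{-1}(Z)$ and
$E_i=\KK\times[-1,-1/i]$ for $i\geqslant2$. Consider the homeomorphisms
$f$ of $\R^n$ which are the identity on $\KK$ and outside the open ball of
radius $10$ about the origin. Those with $f(E_i)\cap Z_0=\emptyset$ form
an open set. We show that it is dense.

Fix $f$ and $0<\delta<1/(2i)$. Cover $\KK$ by the interiors of finitely
many disjoint rectangular boxes $q_\nu\subset\R^{n-1}$ of diameter less
than $\delta$, each meeting $\KK$. Let $c_\nu$ be their centers and put
$Y=\bigcup_\nu\{c_\nu\}\times[-1,-1/i]$. The compactum $f^{-1}(Z_0)$ has
dimension at most $n-2$, so it separates no connected open set. Hence the
inclusion of $Y$ can be approximated by PL embeddings missing it. By
Statement~\ref{BK} there is a homeomorphism $u_1$, moving points less than
$\delta$ and supported in the $\delta$-neighborhood of $Y$, such that
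$fu_1(Y)$ misses $Z_0$. The same is then true for a neighborhood of $Y$.

Compress $E_i$ into this neighborhood, horizontally toward the centers
$c_\nu$, by a homeomorphism $u_2$ supported in
$\bigcup_\nu q_\nu\times[-2,-1/(2i)]$. It moves points less than $\delta$.
Now $fu_1u_2(E_i)$ misses $Z_0$, and $fu_1u_2\to f$ as $\delta\to0$. This
proves density.

By Baire's theorem, some $f$ works for all $i$. Then $\psi=\psi_0f$
extends the given embedding, and $\psi(\KK\times[-1,0))$ misses $Z$.
\end{proof}

\end{document}
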